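# The gradient and cylindrical estimates for pinched mean curvature flow from the weak maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nguyen's gradient and cylindrical estimates for quadratically pinched mean curvature flow in arbitrary codimension. The only analytic tool is the weak maximum principle for scalar functions on a closed manifold. There is no blow-up argument and no integral estimate. The proof also improves the error term in the cylindrical estimate from $o(1)$ to $O(1/\log|H|)$.

## 1. Introduction

Let $F:M^n\times[0,T)\to\mathbb R^{n+k}$ be a smooth mean curvature flow of a closed manifold, with $n\ge2$ and $k\ge1$. Write $A$ for the second fundamental form and $H$ for the mean curvature vector. Unless stated otherwise, constants are positive and depend only on $n$ and the initial immersion.

**Theorem 1 (gradient estimate).** *If $|A|^2<\frac4{3n}|H|^2$ at $t=0$, then there is a constant $C$ such that, on $M\times[0,T)$,*
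$$|\nabla A|\le C|A|^2 .$$

**Theorem 2 (cylindrical estimate).** *Let $2\le m\le n$ be an integer. If $|A|^2<\min\{\frac4{3n},\frac1{m-1}\}|H|^2$ at $t=0$, then there are constants $\delta$ and $C$ such that, on $M\times[0,T)$,*
$$\frac{|A|^2}{|H|^2}+\delta\,\frac{|\nabla A|^2}{|H|^4}\le\frac1m+\frac{C}{\log(2+|H|)} .$$

These contain both main theorems of Nguyen [Ng], under the same hypotheses. Theorem 1 gives the estimate $|\nabla A|^2\le\gamma_1|A|^4+\gamma_2$ of [Ng, Theorem 3.1], with $\gamma_2=0$. Theorem 2 with $m=n-1$ gives [Ng, Theorem 4.1]: if $n\ge5$ and initially $|A|^2<\min\{\frac4{3n},\frac1{n-2}\}|H|^2$, then for every $\varepsilon>0$,
$$|H|\ge H_0:=e^{C/\varepsilon}\quad\Longrightarrow\quad\frac{|A|^2}{|H|^2}\le\frac1{n-1}+\varepsilon .$$

### Previous proofs

Andrews and Baker [AB] showed that the pinching condition is preserved. Nguyen proved the gradient estimate by applying the maximum principle to the quotient $|\nabla A|^2/(c|H|^2-|A|^2)^2$, adapting an argument of Huisken and Sinestrari [HS]. The same quotient is used in later work, for example [BN].

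The proofs of the cylindrical estimate known to me follow one of two routes.

* **Blow-up.** One estimates higher derivatives of $A$, controls the curvature on parabolic neighbourhoods, and extracts a limit of rescaled flows. One then applies the strong maximum principle and analyses the equality case. This is the route of [Ng], and of Vogiatzi [Vo], who treats other values of $m$ in complex projective space. Chow [Ch] recently combined it with a reduction of codimension to treat a more general tensorial pinching condition for $n\ge10$.

* **Integral estimates.** One integrates Simons' identity to get a Poincaré-type inequality, proves $L^p$ bounds, and runs Stampacchia iteration with the Michael–Simon Sobolev inequality. This is the method of [Hu, HS]. In higher codimension it is used by Langford, Lynch and Nguyen [LLN]. It is also used by Lynch and Nguyen [LN], together with Naff's planarity estimate [Na]. These two papers cover flows with surgery, which we do not consider.

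### What is new

Put $G=\frac4{3n}|H|^2-|A|^2$. Theorem 1 follows in a few lines by looking at a first zero of the difference $|\nabla A|-NG$, for a large constant $N$. No quotient is differentiated.

The main simplification is in Theorem 2. We show that, for small $\delta$, the function
$$f=|A|^2-\frac1m|H|^2+\delta\,\frac{|\nabla A|^2}{G}$$
can be bounded directly by the maximum principle. The last term of $f$ contributes a negative multiple of $|\nabla^2A|^2$ to its evolution. By the Ricci identity, $\nabla^2A$ is small on a hypersurface only where $|A|^2/|H|^2$ is close to the reciprocal of an integer. This produces a term $-\gamma f^2$ in the evolution of $f$, and an explicit barrier finishes the proof.

This one comparison replaces the whole of either route above. To my knowledge, both the argument and the logarithmic rate are new in this setting.

Several ingredients are borrowed. Lemma 3 is the computation of [AB], and the form of its reaction term also appears in [NV]. The use of commuted second derivatives to detect cylinders comes from the integral method [Hu, HS, BH]. Adding a gradient term to a test function is Bernstein's technique, and the barrier is modelled on the Hamilton–Ivey estimate [Ha, Iv]. We prove everything we need, apart from the Gauss, Codazzi and Ricci equations and the general evolution formulas (1)–(3) below.

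## 2. Preliminaries

Write $\Box=\partial_t-\Delta$ and $v=|\nabla A|$. At a given point, choose an orthonormal normal frame $\nu=\nu_1,\nu_2,\dots,\nu_k$ with $H=|H|\nu$. Let $A^\alpha=\langle A,\nu_\alpha\rangle$, regarded as a symmetric matrix, and put
$$h=A^1,\qquad \hat A=A-h\nu .$$
Then $\operatorname{tr}h=|H|$, $\operatorname{tr}A^\alpha=0$ for $\alpha\ge2$, and $|A|^2=|h|^2+|\hat A|^2$. We never differentiate $\nu$, $h$ or $\hat A$.

Every mean curvature flow in Euclidean space satisfies the following (see [AB]):
$$\Box|H|^2=-2|\nabla H|^2+2|h|^2|H|^2,\tag{1}$$
$$\Box|A|^2=-2v^2+2\sum_{\alpha,\beta}q(A^\alpha,A^\beta),\qquad q(X,Y):=\langle X,Y\rangle^2+|XY-YX|^2,\tag{2}$$
$$\Box v^2\le-2|\nabla^2A|^2+2B|A|^2v^2 .\tag{3}$$
Here $B$ is a dimensional constant. Inequality (3) is the usual consequence of $(\nabla_t-\Delta)\nabla A=A*A*\nabla A$.

We use the maximum principle mainly in the following form. Suppose a continuous function $w$ is negative at $t=0$ but not on all of $M\times[0,T)$. Then $w$ has a zero at an earliest time, and if $w$ is smooth near this *first zero*, then $\Box w\ge0$ there.

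For a constant $b$, put
$$Q_b=|A|^2-b|H|^2,\qquad\text{so that}\qquad G=-Q_{4/(3n)} .$$

**Lemma 3.** *For $0\le b\le\frac4{3n}$,*
$$\Box Q_b\le2|h|^2Q_b-\tfrac29v^2-6G|\hat A|^2 .\tag{4}$$

*Proof.* Let $S_{ijl}=g_{ij}\nabla_lH+g_{jl}\nabla_iH+g_{li}\nabla_jH$. By the Codazzi equation $\nabla A$ is totally symmetric, so $\langle\nabla A,S\rangle=3|\nabla H|^2$. Also $|S|^2=3(n+2)|\nabla H|^2$. Cauchy–Schwarz gives $|\nabla H|^2\le\frac{n+2}3v^2$, and hence
$$b|\nabla H|^2\le\tfrac{4(n+2)}{9n}v^2\le\tfrac89v^2 .$$

For symmetric matrices $X$ and $Y$, in a basis where $X=\operatorname{diag}(x_1,\dots,x_n)$, we have
$$q(X,Y)=\Big(\sum_ix_iY_{ii}\Big)^2+\sum_{i\ne j}(x_i-x_j)^2Y_{ij}^2\le2|X|^2|Y|^2 .$$
For $\alpha\ge2$ the matrix $A^\alpha$ is trace-free, so $q(h,A^\alpha)$ is unchanged when $h$ is replaced by its trace-free part. Therefore
$$\sum_{\alpha,\beta}q(A^\alpha,A^\beta)\le|h|^4+4\Big(|h|^2-\frac{|H|^2}n\Big)|\hat A|^2+2|\hat A|^4=|h|^2|A|^2-3G|\hat A|^2-|\hat A|^4 .$$
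Subtract $b$ times (1) from (2) and insert these two bounds. ∎

From now on assume the hypothesis of Theorem 1, and set
$$c=\max_{t=0}\frac{|A|^2}{|H|^2}<\frac4{3n},\qquad\Lambda=\Big(\frac4{3n}-c\Big)^{-1},\qquad G_0=\min_{t=0}G>0 .$$
Since $-G\le Q_c$, inequality (4) gives $\Box Q_c\le(2|h|^2+6|\hat A|^2)Q_c$. The coefficient is bounded on compact time intervals, so $Q_c\le0$ is preserved. Together with $|H|^2\le n|A|^2$, this gives
$$0\le G\le|A|^2\le|H|^2\le\Lambda G .\tag{5}$$
Taking $b=\frac4{3n}$ in (4), we now get
$$\Box G\ge2|h|^2G+\tfrac29v^2\ge0 .\tag{6}$$
In particular, $G\ge G_0>0$ at all times.

## 3. Proof of Theorem 1

Where $v>0$, the function $v$ is smooth, $|\nabla v|\le|\nabla^2A|$, and $2v\,\Box v=\Box v^2+2|\nabla v|^2$. There, (3) and (5) give
$$\Box v\le B|A|^2v\le B\Lambda Gv .$$
Choose $N$ so large that $v<NG$ at $t=0$ and $\frac29N^2>B\Lambda$. At a first zero of $v-NG$ we would have $v=NG>0$, and so by (6),
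$$0\le\Box(v-NG)\le B\Lambda Gv-\tfrac29Nv^2=\big(B\Lambda-\tfrac29N^2\big)Gv<0 .$$
This is impossible. Hence, on $M\times[0,T)$,
$$|\nabla A|<NG\le N|A|^2 .\tag{7}$$
∎

## 4. A pointwise inequality

The next lemma does not involve the flow.

**Lemma 4.** *At any point of an $n$-dimensional submanifold of Euclidean space where $0<|A|\le|H|$, there is an integer $\ell\in\{1,\dots,n\}$ such that*
$$\Big||A|^2-\frac1\ell|H|^2\Big|\le C(n)\Big(\frac{|\nabla^2A|}{|H|}+|\hat A|^2\Big).$$

*Proof.* Both sides scale in the same way, so assume $|H|=1$ at the point. Put $E=|\nabla^2A|+|\hat A|^2$, and write $O(E)$ for any quantity of absolute value at most $C(n)E$.

Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $h$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Then $\sum\lambda_i=1$, $|\lambda_i|\le1$ and $\lambda_1\ge\frac1n$. For $i\ne1$, the Ricci identity reads
$$(\nabla_1\nabla_iA-\nabla_i\nabla_1A)(e_1,e_i)=R^\perp(e_1,e_i)A_{1i}-A\big(R(e_1,e_i)e_1,e_i\big)-A\big(e_1,R(e_1,e_i)e_i\big).$$
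The Gauss and Ricci equations give
$$\langle R(e_1,e_i)e_i,e_1\rangle=\lambda_1\lambda_i+\langle\hat A_{11},\hat A_{ii}\rangle-|\hat A_{1i}|^2,\qquad\langle R^\perp(e_1,e_i)A_{1i},\nu\rangle=(\lambda_1-\lambda_i)|\hat A_{1i}|^2 .$$
So the $\nu$-component of the right side of the Ricci identity is
$$(\lambda_i-\lambda_1)\big(\lambda_1\lambda_i+\langle\hat A_{11},\hat A_{ii}\rangle-2|\hat A_{1i}|^2\big).$$
The left side is $O(E)$. Dividing by $\lambda_1\ge\frac1n$, we obtain
$$\lambda_i(\lambda_1-\lambda_i)=O(E),\tag{8}$$
which also holds trivially for $i=1$.

Let $\ell\ge1$ be the number of indices with $\lambda_i\ge\lambda_1/2$. For these indices $\lambda_i\ge\frac1{2n}$, so (8) gives $\lambda_i=\lambda_1+O(E)$. For the others $\lambda_1-\lambda_i\ge\frac1{2n}$, so (8) gives $\lambda_i=O(E)$. Summing over $i$ yields $1=\ell\lambda_1+O(E)$. Therefore
$$|A|^2=\lambda_1-\sum_i\lambda_i(\lambda_1-\lambda_i)+|\hat A|^2=\frac1\ell+O(E).\qquad∎$$

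*Remark.* The term $|\hat A|^2$ cannot be dropped. For $n\ge3$ and small $r$, the product $S^{n-1}(r)\times S^1(1)$ has $\nabla A=0$ and $\frac1{n-1}<|A|^2/|H|^2<\frac1{n-2}$. This is why we kept the last term in (4).

## 5. Proof of Theorem 2

We now have in addition $c<\frac1{m-1}$. Put $Q=Q_{1/m}$ and $P=v^2/G$.

**Step 1: the evolution of $f=Q+\delta P$.** By the quotient rule,
$$\Box P=\frac{\Box v^2}G+\frac{2\langle\nabla v^2,\nabla G\rangle}{G^2}-\frac{v^2\,\Box G}{G^2}-\frac{2v^2|\nabla G|^2}{G^3}.$$
The last two terms are nonpositive, by (6). The second term is at most
$$\frac{4v|\nabla^2A||\nabla G|}{G^2}\le\frac{|\nabla^2A|^2}G+\frac{4v^2|\nabla G|^2}{G^3}.$$
Since $G$ is a quadratic form in $A$, (5) and (7) give $|\nabla G|\le C|A|v\le C'G^{3/2}$. Using (3) and (5) for the first term, we find a constant $C_1$ with
$$\Box P\le-\frac{|\nabla^2A|^2}G+C_1v^2 .$$
Set $\delta=\frac2{9(C_1+1)}$ and $f=Q+\delta P$. Add $\delta$ times the last inequality to (4) with $b=\frac1m$. (If $\frac1m>\frac4{3n}$, then (4) does not apply, but Theorem 2 is immediate: by (7) and (5), $N^{-2}v^2/|H|^2\le G$, so $|A|^2+N^{-2}v^2/|H|^2\le\frac4{3n}|H|^2$. We therefore assume $\frac1m\le\frac4{3n}$.) Since $Q\le f$, we get
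$$\Box f\le2|h|^2f-\delta\Big(\frac{|\nabla^2A|^2}G+G|\hat A|^2+v^2\Big).\tag{9}$$

**Step 2: the bracket in (9) controls $f^2$.** At a given point, let $\ell$ be the integer from Lemma 4. If $\ell\ge m$, then $Q\le Q_{1/\ell}$. If $\ell\le m-1$, then
$$|Q_{1/\ell}|\ge\Big(\frac1{m-1}-c\Big)|H|^2\ge\Big(\frac1{m-1}-c\Big)Q .$$
In both cases $Q\le C|Q_{1/\ell}|$. Also $P\le Nv$, by (7). So Lemma 4 gives
$$f\le C\Big(\frac{|\nabla^2A|}{|H|}+|\hat A|^2+v\Big).$$
Where $f>0$ we may square this. Since $|H|^2\ge G$ and $|\hat A|^2\le\Lambda G$, it follows that $f^2$ is at most a constant times the bracket in (9). Hence there is a constant $\gamma>0$ such that
$$\Box f\le2|h|^2f-\gamma f^2\qquad\text{wherever }f>0 .\tag{10}$$

**Step 3: a barrier.** Put
$$L=2+\log(G/G_0)\ge2,\qquad\psi=G/L .$$
As a function of $G$, the barrier $\psi$ satisfies $\psi'=\frac1L-\frac1{L^2}>0$ and $\psi''=\frac{2-L}{GL^3}\le0$. By (6) and (5),
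$$\Box\psi=\psi'\,\Box G-\psi''|\nabla G|^2\ge2|h|^2\Big(\frac GL-\frac G{L^2}\Big)\ge2|h|^2\psi-2\Lambda\psi^2 .\tag{11}$$
Choose $K>2\Lambda/\gamma$ so large that $f<K\psi$ at $t=0$. At a first zero of $f-K\psi$ we would have $f=K\psi>0$, and so by (10) and (11),
$$0\le\Box(f-K\psi)\le(2\Lambda-\gamma K)K\psi^2<0 .$$
This is impossible, so $f<KG/L$ on $M\times[0,T)$. Dividing by $|H|^2$ and using $G\le|H|^2$, we obtain
$$\frac{|A|^2}{|H|^2}-\frac1m+\delta\,\frac{|\nabla A|^2}{|H|^4}\le\frac KL .$$
Finally, $|H|^2\le\Lambda G=\Lambda G_0e^{L-2}$ and $L\ge2$, so $\log(2+|H|)\le CL$. This proves Theorem 2. ∎
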